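# How Accuracy Affects Multivariate Closeness Testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closeness testing of two unknown distributions on $\mathbb R^d$ in the $\mathcal A_k$ distance, the largest total discrepancy on $k$ disjoint axis-aligned boxes. Diakonikolas, Kane and Liu gave a tester using $\tilde O(k^{6/7}/\epsilon^{\alpha_d})$ samples, with $\alpha_d$ doubly exponential in $d$, and asked for the right dependence on $\epsilon$. We answer this question in the plane, where the sample complexity is
$$\tilde\Theta\big(k^{6/7}/\epsilon^{8/7}+\sqrt k/\epsilon^2\big).$$
In every fixed dimension we give a tester using $\tilde O((k/\epsilon^2)^{1-1/O(\log d)}+\sqrt k/\epsilon^2)$ samples, and we show that the complexity is $\tilde\Theta(\sqrt k/\epsilon^2)$ once $\epsilon\le k^{-1/2}$. The planar formula fails in higher dimensions: for $d\ge6$ and $\epsilon\ge k^{-1/54}$, we prove a lower bound of $\Omega(k^{6/7}/\epsilon^{12/7})$. As an application, we test closeness of $k$-histograms on a common unknown partition with $\tilde O(k^{4/5}/\epsilon^{6/5}+\sqrt k/\epsilon^2)$ samples in any fixed dimension.

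## 1 Introduction

**Background and Motivation.** In closeness testing, we receive samples from unknown distributions $p,q$ and must decide whether they are equal or far apart. For total variation distance on $k$ points, the sample complexity is $\Theta(k^{2/3}/\epsilon^{4/3}+\sqrt k/\epsilon^2)$ [CDVV14]. On a continuous domain no finite sample suffices, which motivates the following weaker metric.

**Definition 1.1.** A *box* is a product of $d$ intervals. For distributions $p,q$ on $\mathbb R^d$, let $\|p-q\|_{\mathcal A_k}$ be the supremum of $\sum_i|p(R_i)-q(R_i)|$ over families of at most $k$ disjoint boxes. An *$\mathcal A_k$ tester* distinguishes $p=q$ from $\|p-q\|_{\mathcal A_k}\ge\epsilon$ with probability at least $2/3$.

Learning both distributions solves the problem with $\tilde O(k/\epsilon^2)$ samples. On the line, the optimal bound is $\Theta(k^{4/5}/\epsilon^{6/5}+\sqrt k/\epsilon^2)$ [DKN15].

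The work closest to ours is that of Diakonikolas, Kane and Liu [DKL24]. For fixed $d$, they proved the bounds
$$O\big(k^{6/7}\log^{3d}(k)/\epsilon^{\alpha_d}\big),\quad \alpha_d=O\big(d^22^{2^{d+1}}\big),\qquad\text{and}\qquad\Omega\big(\min\{k^{6/7}/\epsilon^{8/7},\,k\}\big)\ \text{ for } d\ge2.$$
This determines the exponent of $k$, but leaves a large gap in $\epsilon$ even for $d=2$. Their tester improves on learning only when $\epsilon\ge k^{-O(1/\alpha_d)}$. They asked for the optimal dependence on $\epsilon$, and conjectured that its degree does not grow with $d$.

Related work treats testing against a known multidimensional histogram [DKP19] and testing against general classes of distinguishers [BDF26]. We know of no later improvement to the bounds above.

### 1.1 Our Results

Throughout, $d$ is fixed, $k\ge2$, and $\tilde O$ hides powers of $\log(k/\epsilon)$.

**Theorem 1.2 (Upper Bounds).** For every $d\ge1$ and $\epsilon\in(0,1]$, there are computationally efficient $\mathcal A_k$ testers on $\mathbb R^d$ with the following sample complexities.

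(a) $\displaystyle O\Big(\Big(\frac{k^{1-\theta}}{\epsilon^{1+\theta}}+\frac{\sqrt k}{\epsilon^2}\Big)\log^{3d}\frac k\epsilon\Big)$, where $\displaystyle\theta=\frac1{2d+3}$.

(b) $\displaystyle\tilde O\Big(\Big(\frac k{\epsilon^2}\Big)^{1-\theta'}+\frac{\sqrt k}{\epsilon^2}\Big)$, where $\displaystyle\theta'=\frac1{2\lfloor\log_2d\rfloor+7}$.

**Theorem 1.3 (Lower Bounds).** Let $\epsilon$ be below a small absolute constant. Every $\mathcal A_k$ tester on $\mathbb R^d$, even for finitely supported distributions, needs the following numbers of samples.

(a) For $d\ge2$: $\ \Omega\big(k^{6/7}/\epsilon^{8/7}+\sqrt k/\epsilon^2\big)$.

(b) For $d\ge6$: $\ \Omega\big(k^{6/7}\epsilon^{-8/7}\cdot\min\{1/\epsilon,\,(k\epsilon)^{1/53}\}^{4/7}\big)$. This is $\Omega(k^{6/7}/\epsilon^{12/7})$ when $\epsilon\ge k^{-1/54}$.

**Discussion.** For $d=2$, the two parts (a) agree up to logarithmic factors for all $k$ and $\epsilon$. This resolves the planar case of the question of [DKL24], replacing the exponent $\alpha_2$ by the optimal $8/7$. For every $d$, they agree when $\epsilon\le k^{-(2d+1)/(4d+4)}$. Both of our upper bounds have degree at most $2$ in $1/\epsilon$ and, up to logarithmic factors, save a power of $k$ over learning at every accuracy.

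Theorem 1.3(b) shows that dimension keeps mattering beyond the plane. The exponent of $k$ stops growing at $d=2$ [DKL24], but the accompanying exponent of $1/\epsilon$ rises from $8/7$ to at least $12/7$ by $d=6$.

Our tester also improves the histogram bound of [DKL24] in both parameters. The exponent of $k$ drops from $6/7$ to the univariate value $4/5$, and neither exponent depends on $d$ (Corollary 2.6).

We do not settle the conjecture of [DKL24] in full. For $d\ge3$ and constant $\epsilon$, their upper bound has a smaller power of $k$ than ours.

### 1.2 Overview of Techniques

**Closeness Tester.** We keep the architecture of [DKL24]: draw a grid through sample points, cover it by dyadic boxes as in [DKP19], and run a flattened $\ell_2$ test [DK16, CDVV14]. What is new is the proof that the grid exposes enough discrepancy. It uses no Ramsey theory.

A box witnessing the distance has discrepancy about $\epsilon/k$. Among $m$ samples, one lands close enough to a given face with probability about $m\epsilon/k$. Locating all faces would require $2d$ such events. We instead expand the box by inclusion–exclusion against an independent background grid. Each resulting term needs only one new vertex, so $d$ events suffice. Assembling a vertex from the coordinates of different samples is reminiscent of the statistic of [BKR61].

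For Theorem 1.2(b), we locate many faces at once. Comparing two independent points, and using the symmetry between them, handles half of the remaining faces. Repeating this naively would square the loss in $\epsilon$ each time. We avoid that by passing to boxes whose squared discrepancy cannot be increased much by subdivision. There the iterated integrals are controlled by a dyadic estimate in the spirit of Young integration [You36].

**Sample Complexity Lower Bound.** We use the reduction to order-based testers and the heavy and light blocks of [DKN15, DKL24]. Theorem 1.3(a) is a small extension of the argument in [DKL24]. Part (b) needs a gadget about which even four samples say very little.

We construct $n^2$ signed points in $\mathbb R^3$ whose signs sum to $n$, but sum to zero inside every open box spanned by two of the points. They form a slightly rotated patch of the honeycomb lattice. Mirroring this set into $\mathbb R^6$ erases the label of any sample that is extreme in some coordinate. The remaining four-sample signal is only $O(n^{-6})$.

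### 1.3 Basic Notation

Write $D=(p+q)/2$ and $\nu=(p-q)/2$, so that $|\nu|\le D$ as measures. The constants $c,C$, and those hidden in $O$, $\Omega$ and $\gtrsim$, may depend on $d$. We write $R_{x,y}$ for the box with opposite vertices $x,y$. A *$\mathrm{Poi}(m)$ sample* consists of a Poisson number, with mean $m$, of independent points. Its restrictions to disjoint sets are independent.

### 1.4 Organization

Section 2 proves Theorem 1.2 and the histogram bound. Section 3 proves Theorem 1.3. Section 4 lists open problems.

## 2 Closeness Testing Algorithm

### 2.1 The Tester and its Analysis

**Preliminary Reductions.** We may assume that $k$ exceeds a large constant, since the distance is monotone in $k$.

We may also assume that $D$ has continuous marginals. Let $F_j$ be its $j$-th marginal distribution function. Replace each coordinate $x_j$ by $F_j(x_j-)+\xi_j(F_j(x_j)-F_j(x_j-))$, with a fresh uniform $\xi_j\in[0,1]$. The new marginals of $D$ are uniform. Disjoint boxes correspond to boxes with disjoint interiors and the same masses, so the distance does not decrease. Our tester only compares coordinates, so it can simulate this change by breaking ties with the $\xi_j$. From now on, boundaries have measure zero and boxes are taken half-open.

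Suppose that $\|p-q\|_{\mathcal A_k}\ge\epsilon$, and put $\Delta=\epsilon/(6k)$. Choose at most $k$ disjoint boxes with $\sum|\nu(R)|\ge2k\Delta$. By continuity, each can be cut along the first coordinate to give $\lfloor|\nu(R)|/\Delta\rfloor$ pieces with $|\nu|=\Delta$. Hence there are disjoint boxes
$$R_1,\dots,R_k\quad\text{with}\quad|\nu(R_i)|=\Delta. \tag{1}$$

**Detecting Discrepancy on a Grid.** We use a variant of the tests for light bins in [DKN17, DKL24], proved in Section 2.4.

**Lemma 2.1.** Given $1\le s\le m$, there is a test that uses $O(m)$ samples from distributions $\hat p,\hat q$ on a finite set and behaves as follows. If $\hat p=\hat q$, it accepts with probability at least $0.98$. It rejects with probability at least $0.95$ if, for some $K\ge1$ and some set $I$,
$$\hat p_i+\hat q_i\le\frac{2K}s\ \ (i\in I)\qquad\text{and}\qquad\sum_{i\in I}(\hat p_i-\hat q_i)^2\ge\frac{200K}{m\sqrt s}.$$

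**Algorithm 1** (with parameter $m$). Let $L=\lceil\log_2(100dm)\rceil+1$.

1. Draw a $\mathrm{Poi}((2d+1)m)$ sample from $D$. Cut each axis at the corresponding coordinates of these points.
2. On each axis, pad the resulting list of intervals with empty ones to length $2^{L-1}$. Merging neighbours repeatedly gives $L$ nested dyadic partitions.
3. Define $\hat p$ as follows. Draw $x\sim p$, choose one of the $L$ levels uniformly on each axis, and return these levels with the dyadic box containing $x$. Define $\hat q$ likewise.
4. Run the test of Lemma 2.1 on $\hat p,\hat q$ for $s=\min(k,m)$ and for $s=m$. Reject if either run rejects.

We abort if a Poisson sample exceeds a large constant multiple of its mean. This adds at most $0.01$ to the error probability, and we ignore it below. The algorithm uses $O(m)$ samples and polynomial time. It accepts with probability at least $0.96$ when $p=q$.

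Call a box *aligned* if each of its endpoints is a cut or $\pm\infty$.

**Lemma 2.2.** Condition on the grid. Algorithm 1 rejects with probability at least $0.95$ in each of the following cases.

(i) For some $K\ge1$ and one of the two values of $s$, there are disjoint aligned boxes $B$ with $D(B)\le KL/s$ and
$$\sum_B\nu(B)^2\ge\frac{50\cdot2^dKL^{3d}}{m\sqrt s}.$$

(ii) There are $\Omega(k)$ disjoint aligned boxes with $|\nu(B)|=\Omega(\epsilon/k)$, and for a sufficiently large $C$,
$$m\ge CL^{3d}\big(\sqrt k/\epsilon^2+k^{2/3}/\epsilon^{4/3}\big). \tag{2}$$

*Proof.* Each aligned box splits into at most $(2L)^d$ dyadic boxes. A dyadic box $B'$ has $\hat p(B')=p(B')/L^d$, and similarly for $q$. Let $I$ consist of all the pieces in case (i). Each has $\hat p+\hat q\le2K/s$. By Cauchy–Schwarz,
$$\sum_{i\in I}(\hat p_i-\hat q_i)^2\ge\frac4{L^{2d}(2L)^d}\sum_B\nu(B)^2,$$
so Lemma 2.1 applies.

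In case (ii), half of the boxes have $D(B)=O(1/k)$. These satisfy $\sum\nu(B)^2=\Omega(\epsilon^2/k)$. By (2), case (i) holds with $s=\min(k,m)$. ∎

**Locating One Vertex.** The next definition counts the samples needed to place one vertex of a box with large discrepancy.

**Definition 2.3.** A box $R$ is *$(r,\gamma)$-anchored* if there is a random box $R'\subseteq R$ with $|\nu(R')|\ge\gamma$ always, and with the following property. For each of the $2^d$ vertices of $R'$, there are sets $\Gamma_1,\dots,\Gamma_r\subseteq R$ with $D(\Gamma_l)\ge\gamma$ such that this vertex has the law of a point generated as follows. Draw independent points $u^l\sim D|_{\Gamma_l}$, and copy each coordinate from a prescribed one of them.

**Proposition 2.4.** Let $1\le r\le d$ and $\theta=1/(2r+3)$. Suppose there are $k$ disjoint $(r,\gamma)$-anchored boxes, where $\gamma=\Omega(\epsilon/k)$. If
$$m\ge CL^{3d}\big(k^{1-\theta}/\epsilon^{1+\theta}+\sqrt k/\epsilon^2\big) \tag{3}$$
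for a sufficiently large $C$, then Algorithm 1 rejects with probability at least $0.8$.

We prove this in Section 2.2. A *collar* of a face of $R$ is the part of $R$ between that face and a parallel hyperplane.

*Proof of Theorem 1.2(a).* Let $R$ be one of the boxes in (1), so that $D(R)\ge\Delta$. At each of its $2d$ faces, take a collar of $D$-mass $\Delta/(4d)$. Opposite collars are disjoint. Draw an independent point from $D$ conditioned on each collar, and move each face inward to pass through its point.

The resulting box $R'$ has $D(R\setminus R')\le\Delta/2$, so $|\nu(R')|\ge\Delta/2$. Each vertex takes its coordinates from $d$ of the points. Thus $R$ is $(d,\Delta/(4d))$-anchored. Apply Proposition 2.4 with $r=d$, noting that $L=O(\log(k/\epsilon))$. ∎

**Locating Many Faces at Once.** Call a box $Q$ *stable* if $\nu(Q)\ne0$ and every finite family of disjoint boxes $B\subseteq Q$ satisfies $\sum_B\nu(B)^2\le3\nu(Q)^2$. The following is proved in Section 2.3.

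**Proposition 2.5.** Let $r=\lfloor\log_2d\rfloor+2$. Let $Q$ be stable, and put $\rho=D(Q)/|\nu(Q)|$. To each $x=(x^1,\dots,x^r)\in Q^r$ one can assign a box $B(x)\subseteq Q$, either empty or with all endpoints among the corresponding coordinates of the $x^l$, so that
$$\int_{Q^r}\nu(B(x))^2\,dD^r(x)\ \gtrsim\ \frac{\nu(Q)^{2r+2}}{D(Q)^r\log^C(2\rho)}.$$

*Proof of Theorem 1.2(b).* Take $r$ as above, so that $\theta'=1/(2r+3)$. Let
$$m=C\big((k/\epsilon^2)^{1-\theta'}+\sqrt k/\epsilon^2\big)\log^{C'}(k/\epsilon)$$
for large constants $C,C'$. Then (2) holds. Regard the sample of Step 1 as the union of $2d+1$ independent $\mathrm{Poi}(m)$ samples. Put $\gamma=\Delta/(4d)$, and call a box *small* if its $D$-mass is at most $1/m$.

*Case 1: at least $k/2$ of the boxes in (1) contain no small box with $|\nu|\ge\gamma$.* Such a box $R_i$ is not itself small. Take a collar of mass $1/(2m)$ at each face, and assign a different sample to each face. With probability $(1-e^{-1/2})^{2d}$, every collar contains a point of its sample.

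When this happens, move the faces to these points one at a time. Each move deletes a small box, and so changes $\nu$ by less than $\gamma$. The result is an aligned box with $|\nu|\ge\Delta/2$. These events are independent for different $i$. With probability at least $0.9$, $\Omega(k)$ of them occur, and Lemma 2.2(ii) applies.

*Case 2: there are at least $k/2$ disjoint small boxes with $|\nu|\ge\gamma$.* Put $\tau=k\gamma^2/4=\Theta(\epsilon^2/k)$. Call $Q$ *dense* if $\nu(Q)^2\ge\tau D(Q)>0$. Since $|\nu(Q)|\le D(Q)$, a dense box has $|\nu(Q)|\ge\tau$.

Our boxes have $\sum\nu(Q)^2\ge2\tau$. Discarding those that are not dense loses at most $\tau$. If a remaining box $Q$ is not stable, replace it by the dense members of a family violating stability. The other members contribute at most $\tau D(Q)\le\nu(Q)^2$. The replacement therefore raises $\sum\nu(Q)^2$ by at least $\nu(Q)^2\ge\tau^2$.

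The sum never exceeds $1$, so this process stops. It ends with disjoint boxes that are small, dense and stable, and that satisfy $\sum\nu(Q)^2\ge\tau$. Each has $\rho\le1/\tau$.

For each such $Q$, check whether each of the first $r$ samples has a point in $Q$. If so, choose one uniformly from each and set $Y_Q=\nu(B(x))^2$. Otherwise set $Y_Q=0$. Since $mD(Q)\le1$, Proposition 2.5 gives
$$\mathbf E\,Y_Q\ \ge\ (m/2)^r\int_{Q^r}\nu(B(x))^2\,dD^r\ \gtrsim\ \frac{(m\tau)^r\,\nu(Q)^2}{\log^{O(1)}(k/\epsilon)}.$$
Thus $M:=\sum_Q\mathbf E\,Y_Q\gtrsim m^r\tau^{r+1}/\log^{O(1)}(k/\epsilon)$. By the choice of $m$, this exceeds $100\cdot2^dL^{3d}m^{-3/2}$.

The $Y_Q$ are independent and lie in $[0,m^{-2}]$, so their sum has variance at most $M/m^2$. By Chebyshev's inequality, the sum is at least $M/2$ with probability at least $0.9$. The boxes $B(x)$ are disjoint, aligned and small, so Lemma 2.2(i) applies with $s=m$ and $K=1$. ∎

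### 2.2 Proof of Proposition 2.4

First, (3) implies (2). Indeed, if $\epsilon\le k^{-1/4}$, then $k^{2/3}/\epsilon^{4/3}\le\sqrt k/\epsilon^2$. Otherwise $k\epsilon\ge1$, and
$$k^{2/3}/\epsilon^{4/3}=(k/\epsilon)(k\epsilon)^{-1/3}\le(k/\epsilon)(k\epsilon)^{-\theta}=k^{1-\theta}/\epsilon^{1+\theta}.$$

Extract independent $\mathrm{Poi}(m)$ samples $S_0,\dots,S_r$ from Step 1. The *background cuts* are the coordinates of $S_0$, together with $\pm\infty$. A *slab* is the region between consecutive background cuts on one axis.

Under a marginal distribution function of $D$, the cuts on that axis become a Poisson process of rate $m$ on $[0,1]$. Poisson tail bounds and a union bound show that, with probability at least $0.98$, every slab has mass $O(L/m)$ and contains $O(L)$ points of $S_1\cup\dots\cup S_r$. We condition on $S_0$ in what follows, and intersect with this event at the end.

For a coordinate value $e$, let $e^-$ be the largest background cut on its axis that is at most $e$. Then
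$$\mathbf 1_{(a,b]}=\mathbf 1_{(a^-,b^-]}+\mathbf 1_{(b^-,b]}-\mathbf 1_{(a^-,a]}. \tag{4}$$
Call the last two intervals *stubs*.

Let $R_1,\dots,R_k$ be the anchored boxes, with random sub-boxes $R_i'$. Applying (4) on every axis writes $\nu(R'_i)$ as a signed sum over $3^d$ boxes. One of these always has $|\nu|\ge3^{-d}\gamma$. Hence there is a fixed choice of one term of (4) per axis whose product $T_i$ satisfies
$$\Pr\big[|\nu(T_i)|\ge3^{-d}\gamma\big]\ge3^{-d}. \tag{5}$$

*Case 1: at least $k/2$ of the $T_i$ use no stub.* For each of them, fix an outcome of $R_i'$ for which the event in (5) holds. These $T_i$ are aligned. They are disjoint because the $R_i'$ are disjoint and $e\mapsto e^-$ is monotone. Lemma 2.2(ii) applies.

*Case 2: at least $k/2$ of the $T_i$ use a stub.* Consider such an $i$. Its stubs involve at most one endpoint of $R_i'$ per axis, so these endpoints are coordinates of a single vertex $v_i$. Let $\Gamma_1,\dots,\Gamma_r\subseteq R_i$ be the sets that generate this vertex.

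With probability at least $(1-e^{-m\gamma})^r$, every $S_l$ meets $\Gamma_l$. In that event, choose $u^l$ uniformly from $S_l\cap\Gamma_l$ and form $v_i$. Then draw the rest of $R_i'$ from its conditional law given $v_i$. The box $R_i'$ has its original law, and $T_i$ is aligned with the full grid. Say that $i$ is *captured* if, in addition, the event in (5) holds.

Captures are independent because the $R_i$ are disjoint. Each has probability $\Omega(\pi)$, where $\pi=\min(1,m\epsilon/k)^r$. By (3), $m\epsilon/k\ge k^{-\theta}$. Since $r\theta<1/2$, we have $k\pi\ge\sqrt k$. So with probability at least $0.98$, $\Omega(k\pi)$ indices are captured.

For each captured $i$, choose an axis on which $T_i$ uses a stub. Then $T_i$ lies in a single slab of that axis. This slab also contains the point $u^l\in R_i$ that supplied the stub's endpoint. Different indices use different points, so each slab is chosen by $O(L)$ indices.

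Keep the most frequently chosen axis, and keep one index per slab. We obtain $\Omega(k\pi/L)$ disjoint aligned boxes, each of mass $O(L/m)$, with
$$\sum\nu(T_i)^2\gtrsim\frac{\pi\epsilon^2}{kL}.$$
Lemma 2.2(i) applies with $s=m$, provided that $m^{3/2}\pi$ exceeds a large multiple of $L^{3d+1}k/\epsilon^2$. If $\pi=1$, this follows from (2). Otherwise it follows from (3), which gives
$$m^{r+3/2}\ge(CL^{3d})^{r+3/2}\,k^{r+1}/\epsilon^{r+2}.\qquad∎$$

### 2.3 Proof of Proposition 2.5

Restrict $D$ and $\nu$ to $Q$, and divide both by $|\nu(Q)|$. Now $|\nu(Q)|=1$ and $D(Q)=\rho\ge1$. It suffices to show that $\int\nu(B(x))^2\,dD^r\gtrsim\rho^{-r}\log^{-C}(2\rho)$.

Repeatedly bisect each side of $Q$ by marginal $D$-mass. For $\ell\in\mathbb Z_{\ge0}^d$, let $\mathcal P_\ell$ be the product partition with $2^{\ell_j}$ intervals on axis $j$. For a signed measure $\mu$, put
$$\|\mu\|_\ell=\Big(\sum_{B\in\mathcal P_\ell}\mu(B)^2\Big)^{1/2}.$$
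Call $\mu$ *$A$-bounded* if $|\mu|\le AD$ and $\|\mu\|_\ell\le A$ for all $\ell$. By stability, $\nu$ is $2$-bounded. For $\sigma\in\{\pm1\}^d$, define
$$g_{\mu,\sigma}(z)=\mu\{x:\ \sigma_j(x_j-z_j)>0\text{ for all }j\}.$$

**Claim.** If $\mu$ is $A$-bounded, then the measure $g_{\mu,\sigma}\,\mu$ is $A^2\Lambda$-bounded, where $\Lambda=O(\log^d(2\rho))$.

*Proof.* For fixed $z$ and almost every $x$, on each axis there is a unique level at which $x_j$ and $z_j$ lie in sibling intervals. Hence $g_{\mu,\sigma}=\sum_\ell g_\ell$, where the sum is over $\ell$ with positive entries and
$$g_\ell=\sum_{B\in\mathcal P_\ell}c_B\mathbf 1_B.$$
Here $c_B$ is the $\mu$-measure of the product of the siblings of the sides of $B$ if that box lies in direction $\sigma$ from $B$, and $c_B=0$ otherwise.

Let $a_\ell=(\sum_Bc_B^2)^{1/2}$. Every cell of $\mathcal P_\ell$ has $D$-mass at most $\rho\,2^{-\max_j\ell_j}$, so
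$$a_\ell\le\|\mu\|_\ell\le A\min\big\{1,\ \rho\,2^{-\max_j\ell_j/2}\big\}.$$
Summing gives $\sum_\ell a_\ell\le A\Lambda$. In particular $|g_{\mu,\sigma}|\le A\Lambda$, so $|g_{\mu,\sigma}\mu|\le A^2\Lambda D$.

The common refinement of $\mathcal P_\ell$ and $\mathcal P_{\ell'}$ is again one of our partitions. Cauchy–Schwarz therefore gives
$$\|g_\ell\mu\|_{\ell'}^2=\sum_{B'\in\mathcal P_{\ell'}}\Big(\sum_{B\in\mathcal P_\ell}c_B\,\mu(B\cap B')\Big)^2\le a_\ell^2\sum_{B,B'}\mu(B\cap B')^2\le a_\ell^2A^2.$$
The triangle inequality over $\ell$ completes the proof. ∎

Ties have measure zero, so $\sum_\sigma\int g_{\mu,\sigma}\,d\mu=\mu(Q)^2$. Exchanging the two integration variables shows that the terms for $\sigma$ and $-\sigma$ are equal. Thus there is a pair $\pm\sigma$ for which both terms are at least $2^{-d}\mu(Q)^2$.

Start from $\mu_1=\nu$. For $l=1,\dots,r$, choose $\sigma^l$ from such a pair for $\mu_l$, and set $\mu_{l+1}=g_{\mu_l,\sigma^l}\,\mu_l$. Say that $\sigma^l$ *covers* the $d$ pairs $(j,\sigma_j^l)$, out of the $2d$ pairs in $[d]\times\{\pm1\}$. After the first step, $d$ pairs are uncovered. At each later step, choose between $\sigma$ and $-\sigma$ so as to cover at least half of the uncovered pairs. Since $2^{r-1}>d$, every pair is eventually covered.

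It follows that
$$B(x)=\{z:\ \sigma^l_j(x^l_j-z_j)>0\text{ for all }l,j\}$$
is bounded on both sides of every axis by coordinates of the $x^l$. So it is a box of the required form.

We have $\mu_{l+1}(Q)\ge2^{-d}\mu_l(Q)^2$, whence $\mu_{r+1}(Q)\gtrsim1$. By the Claim, each $\mu_l$ is $O(\Lambda^{2^r})$-bounded. Fubini's theorem gives
$$1\lesssim\int\prod_{l=1}^rg_{\mu_l,\sigma^l}\,d\nu=\int\nu(B(x))\,d\mu_1(x^1)\cdots d\mu_r(x^r)\lesssim\Lambda^{r2^r}\int|\nu(B(x))|\,dD^r.$$
The measure $D^r$ has total mass $\rho^r$, so Cauchy–Schwarz yields the proposition. ∎

### 2.4 Proof of Lemma 2.1

We use the $\ell_2$ tester of [CDVV14]. Given that two distributions have $\ell_2$ norm at most $b$, it uses $O(b/t)$ samples to distinguish equality from squared $\ell_2$ distance greater than $t$. By repetition, we take its error probability to be $0.01$.

Following [DK16], draw a $\mathrm{Poi}(s)$ sample from $(\hat p+\hat q)/2$. If element $i$ appears $X_i$ times, split it into $1+X_i$ equally likely copies. This gives distributions $p',q'$ from which we can sample. Since $\mathbf E[1/(1+X_i)]\le1/\mathbf E X_i$, both have expected squared norm at most $2/s$. With probability at least $0.99$, both norms are at most $b=20/\sqrt s$. Run the $\ell_2$ tester with $t=1/(m\sqrt s)$, which takes $O(m)$ samples.

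For soundness, put $a_i=(\hat p_i-\hat q_i)^2$. We have $\mathbf EX_i\le K$ on $I$. So with probability at least $0.99$, $\sum_Ia_iX_i\le100K\sum_Ia_i$. Convexity then gives
$$\|p'-q'\|_2^2\ge\sum_{i\in I}\frac{a_i}{1+X_i}\ge\frac{\sum_Ia_i}{1+100K}>t.\qquad∎$$

### 2.5 Application: Multivariate Histograms

**Corollary 2.6.** Suppose that $p,q$ have densities that are constant on each of the same $k$ unknown disjoint boxes, and zero elsewhere. Then
$$O\big((k^{4/5}/\epsilon^{6/5}+\sqrt k/\epsilon^2)\log^{3d}(k/\epsilon)\big)$$
samples suffice to distinguish $p=q$ from $d_{\mathrm{TV}}(p,q)\ge\epsilon$ with probability at least $2/3$.

*Proof.* The marginals are already continuous, and $\sum|\nu(R)|=d_{\mathrm{TV}}(p,q)$ over the histogram boxes. So in (1) we may take both densities to be constant on each $R_i$.

On each side of $R_i$, independently choose a uniform lower endpoint in the first third and a uniform upper endpoint in the last third. The resulting box has $|\nu|\ge3^{-d}\Delta$. Each of its vertices is distributed as a single sample from $D$ conditioned on a corner region of mass at least $3^{-d}\Delta$. Thus $R_i$ is $(1,3^{-d}\Delta)$-anchored, and Proposition 2.4 applies with $r=1$. ∎

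For $k^{-1/6}\le\epsilon\le c$, this matches the lower bound for univariate histograms in [DKN17, Theorem 1.2] up to logarithmic factors.

## 3 Sample Complexity Lower Bound

### 3.1 Order-Based Testers

A *labelled sample* is obtained by choosing a uniform sign and drawing from $p$ or $q$ accordingly. The *pattern* of a sequence of labelled samples records their labels and their order on each axis. By repetition, any $\mathcal A_k$ tester can be made to use labelled samples and to err with probability at most $0.05$, at a constant factor cost.

The next lemma is the reduction of [DKN15, DKL24], stated in arbitrary dimension.

**Lemma 3.1.** Suppose that such a tester uses $M$ labelled samples and works for all finitely supported pairs. For every finite $V\subset\mathbb R$, there is a tester for pairs supported on $V^d$ that reads only the pattern of $M$ samples. Its error probability is at most $0.06$ plus the probability that two samples share a coordinate.

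*Proof.* Let $A$ be a set of $dM$ positive integers. An input whose coordinates are exactly the elements of $A$ is specified by its labels and by the rank in $A$ of each coordinate. Colour $A$ by the table of acceptance probabilities of these inputs, rounded to multiples of $0.01$.

There are finitely many colours. By Ramsey's theorem, some infinite set has all its $dM$-element subsets of one colour. Map the $d$ copies of $V$ increasingly into $d$ successive, disjoint stretches of this set. This preserves the $\mathcal A_k$ distance. On inputs without ties, the acceptance probability is now within $0.01$ of a function of the pattern. ∎

### 3.2 Mirrored Gadgets

A *seed* in dimension $b$ is a random point $U\in(0,1)^b$ with continuous marginals, together with a sign $f(U)\in\{\pm1\}$. Its *bias* is $\delta=|\mathbf Ef(U)|$.

Write $\operatorname{sg}(v)$ for the vector of signs of $v$, and multiply sign vectors coordinatewise. For independent seed points $x,y,z,z'$ and $u\in\{\pm1\}^b$, define
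$$\Phi(u)=\mathbf E\Big[f(z)f(z')\,\mathbf 1\big\{z,z'\in R_{x,y},\ \operatorname{sg}(y-x)\operatorname{sg}(z'-z)=u\big\}\Big],\qquad\kappa=\max_u|\Phi(u)|.$$

A seed defines two random *gadgets*, each a distribution on labelled points of $[-1,1]^{2b}$. First make two random choices, shared by all samples from the gadget. Reflect the seed by $U_j\mapsto1-U_j$ on a uniformly random set of axes, keeping each point's sign. Also choose a uniform sign $\zeta$.

To draw a sample, take a point $U$ from the reflected seed and a uniform $\xi\in\{\pm1\}^{2b}$. Output
$$\big(\xi_1U_1,\dots,\xi_bU_b,\ \xi_{b+1}(1-U_1),\dots,\xi_{2b}(1-U_b)\big).$$
In the *YES gadget*, its label is an independent uniform sign. In the *NO gadget*, its label is $\zeta f(U)\prod_j\xi_j$. Labels are balanced in both. In the NO gadget,
$$\big|\mathbf E\big[\text{label}\cdot\mathbf 1\{\text{point}\in[0,1)^{2b}\}\big]\big|=4^{-b}\delta. \tag{6}$$

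The *segment seed* has $b=1$, uniform $U$ and $f=1$. It has $\delta=1$ and $\kappa\le1$, and it produces the square-edge gadget of [DKL24].

Let $G^{\rm Y}_h$ and $G^{\rm N}_h$ be the laws of the pattern of $h$ samples from the two gadgets, averaged over the shared choices.

**Lemma 3.2.** For $h\le3$, $G_h^{\rm Y}=G_h^{\rm N}$. For $h=4$, the two laws differ by $O(\kappa)$ on every pattern.

*Proof.* The unlabelled points have the same law in both gadgets. By Fourier expansion in the labels, it suffices to consider
$$\mathbf E\Big[\mathbf 1\{\text{the orders on the axes are }\pi\}\prod_{a\in A}\text{label}_a\Big]$$
for each tuple of orders $\pi$ and each nonempty $A\subseteq[h]$. These coefficients vanish in the YES gadget. In the NO gadget they vanish for odd $|A|$, because of $\zeta$.

Condition on the seed points. Suppose that some $a\in A$ has the smallest or largest value of $U_j$, for some $j$. Then on output axis $j$ or $b+j$, sample $a$ has the smallest absolute value. Flipping its sign $\xi$ on that axis changes its label but preserves every order. So the conditional expectation is zero.

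When $h\ge2$, two samples are extreme on the first seed axis. This proves the claim for $h\le3$. For $h=4$, it leaves only $|A|=2$, on the event that the seed points $z,z'$ indexed by $A$ lie in the box spanned by the other two points $x,y$.

On this event, the orders of the seed points are determined by $t=\operatorname{sg}(y-x)$ and $t'=\operatorname{sg}(z'-z)$. The conditional expectation over the $\xi$'s is therefore $f(z)f(z')\,c_\pi(t,t')$, where $|c_\pi|\le1$. Averaging over the reflection shows that the coefficient equals
$$2^{-b}\sum_{t,t'}c_\pi(t,t')\,\Phi(tt')=O(\kappa).\qquad∎$$

### 3.3 The Honeycomb Seed

**Lemma 3.3.** For every integer $n\ge1$, there is a seed in dimension $3$ with $\delta=1/n$ and $\kappa\le n^{-6}$.

*Proof.* Let
$$H=\{v\in\mathbb Z_{\ge0}^3:\ v_1+v_2+v_3\in\{n-2,\,n-1\}\}.$$
Give sign $+$ to the $\binom{n+1}2$ points with sum $n-1$, and sign $-$ to the $\binom n2$ points with sum $n-2$. There are $n^2$ points, and their signs sum to $n$. Perturb them by the linear map
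$$\tilde v=v+\tfrac1{4n}(v_2-v_3,\ v_3-v_1,\ v_1-v_2),$$
which commutes with cyclic shifts of the coordinates.

Let $a\ne0$ be a difference of two points of $H$, so that $|a_1+a_2+a_3|\le1$. The sign of $\tilde a_1$ is that of $a_1$, or that of $a_2-a_3$ if $a_1=0$. These cannot both vanish, since $a\ne0$. The other coordinates behave cyclically. We claim that
$$\operatorname{sg}(\tilde a)=(+,+,-)\iff a_1\ge0\text{ and }a_2\ge1. \tag{7}$$

If the left side holds, then $a_1,a_2\ge0\ge a_3$. The case $a_2=0$ would require $a_3>a_1$, so $a_2\ge1$.

Conversely, suppose that $a_1\ge0$ and $a_2\ge1$. Then $a_3\le0$, so $\tilde a_1>0$ and $\tilde a_2>0$. Either $a_3<0$ or $a=(0,1,0)$, and in both cases $\tilde a_3<0$. This proves (7).

Also, $\operatorname{sg}(\tilde a)$ is never constant. An all-positive sign vector would force $a$ to be a standard basis vector, which (7) and its cyclic shifts exclude. The all-negative case follows by negating $a$.

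Replace each $\tilde v$ by a translate of one short segment in direction $(1,1,1)$. Make it so short that different segments have disjoint projections on every axis. The seed is uniform on these segments, rescaled into $(0,1)^3$, with $f$ given by the signs above. Its bias is $1/n$. Write $\mu(B)=\mathbf E[f(U)\mathbf 1\{U\in B\}]$.

We next show that
$$\mu(R_{x,y})=0\quad\text{whenever }x,y\text{ lie on different segments.} \tag{8}$$
Let $x,y$ lie on the segments of $v,v'$. After a cyclic shift, and possibly an exchange of $x$ and $y$, we have $\operatorname{sg}(y-x)=(+,+,-)$. Then $R_{x,y}$ meets these two segments only at $x$ and $y$.

By (7), the box contains the segment of another point $v''$ if
$$v_1\le v_1''\le v_1'\quad\text{and}\quad v_2<v_2''<v_2',$$
and misses it otherwise. Every integer pair $(v_1'',v_2'')$ in this range has sum at most $v_1'+v_2'-1\le n-2$. It therefore extends to exactly two points of $H$, one of each sign. This proves (8).

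The points $x,y$ share a segment with probability $n^{-2}$, and in that case $|\mu(R_{x,y})|\le n^{-2}$. Hence
$$0\le\sum_u\Phi(u)=\mathbf E\big[\mu(R_{x,y})^2\big]\le n^{-6}.$$
Next,
$$\Phi(+,+,+)=\mathbf E\big[f(z')\,\mathbf 1\{z'\in R_{x,y}\}\,\mu(R_{x,z'})\big].$$
By (8), a contribution requires $x$ and $z'$ to share a segment. Then $\operatorname{sg}(y-x)$ is constant, so $y$ lies on that segment too. Thus $0\le\Phi(+,+,+)\le n^{-6}$.

Exchanging $z$ and $z'$ shows that $\Phi(-u)=\Phi(u)$. Together with cyclic symmetry, this makes $\Phi$ take one value on all six nonconstant $u$. That value is $(\sum_u\Phi(u)-2\Phi(+,+,+))/6$, so $\kappa\le n^{-6}$. ∎

### 3.4 The Lower Bound Construction

Fix a seed of dimension $b\in\{1,3\}$, and let $m$ and $k$ be large. Put
$$C_0=4^{b+2},\qquad w=\frac{C_0\epsilon}{k\delta},\qquad\lambda=mw,\qquad N=2(m+k).$$
Assume that $kw\le1$ and $\lambda\le1$.

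Place $N$ *blocks* along the diagonal, the $i$-th being the translate of $[-1,1)^{2b}$ by $(2i,\dots,2i)$. Fill them independently as follows.

- With probability $m/N$, the block is *heavy* and has mass $1/m$. It holds, with equal probability, either a YES gadget or the uniform distribution on the block with independent uniform labels.
- With probability $k/(2N)$, the block is *light* and has mass $w$. It holds a YES gadget in the YES instance, and a NO gadget in the NO instance.
- Otherwise the block is empty.

Let $W$ be the total mass. Labels are balanced in every block, so after normalization this is the law of a labelled sample from a pair $p,q$. In the YES instance, $p=q$.

With probability at least $0.99$, there are between $m/2$ and $2m$ heavy blocks and between $k/4$ and $k$ light blocks. Then $W\in[1/2,3]$. By (6), the NO instance satisfies
$$\|p-q\|_{\mathcal A_k}\ge\frac k4\cdot\frac{2\cdot4^{-b}\delta w}W>\epsilon.$$

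Draw $\mathrm{Poi}(mW)$ labelled samples. A heavy block receives $\mathrm{Poi}(1)$ of them, and a light block receives $\mathrm{Poi}(\lambda)$. For each block, record the number of its samples and their pattern. These records are independent and identically distributed. Denote their law by $P^{\rm Y}$ or $P^{\rm N}$, according to the instance.

**Lemma 3.4.** $\displaystyle\chi^2(P^{\rm N}\,\|\,P^{\rm Y})=O\Big(\frac{k^2}{Nm}\big(\lambda^8\kappa^2+\lambda^{10}\big)\Big)$.

*Proof.* Let $\mathcal U_h$ be the uniform law on patterns of $h$ samples. For each such pattern $\pi$,
$$|P^{\rm N}-P^{\rm Y}|(h,\pi)\le\frac kN\cdot\frac{\lambda^h}{h!}\,|G_h^{\rm N}-G_h^{\rm Y}|(\pi),\qquad P^{\rm Y}(h,\pi)\ge\frac m{2eN\,h!}\,(G_h^{\rm Y}+\mathcal U_h)(\pi).$$
By Lemma 3.2, the terms with $h\le3$ vanish. Since $\mathcal U_4(\pi)=\Omega(1)$, the terms with $h=4$ contribute $O(k^2\lambda^8\kappa^2/(Nm))$.

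For every $h$ we have $G^{\rm N}_h\le2^hG^{\rm Y}_h$, and hence $\chi^2(G_h^{\rm N}\|G_h^{\rm Y})\le2^h$. The remaining terms contribute at most
$$O\Big(\frac{k^2}{Nm}\Big)\sum_{h\ge5}\frac{2^h\lambda^{2h}}{h!}=O\Big(\frac{k^2\lambda^{10}}{Nm}\Big).\qquad∎$$

*Proof of Theorem 1.3.* On $k$ points, the $\mathcal A_k$ distance is the $\ell_1$ distance. So $\Omega(\sqrt k/\epsilon^2)$ samples are needed by the uniformity testing bound of [Pan08]. This implies both claims when $k$ is bounded or $k\epsilon<1$. Assume, then, that $k$ is large and $k\epsilon\ge1$.

It suffices to treat $d=2$ and $d=6$, since we can append constant coordinates. For (a), use the segment seed and put $n=1$. For (b), use the honeycomb seed with
$$n=\big\lfloor\min\{1/(C_0\epsilon),\,(k\epsilon)^{1/53}\}\big\rfloor\ge1.$$
In both cases $\delta=1/n$, $\kappa\le n^{-6}$ and $kw\le1$. Set
$$m=\big\lfloor c\,k^{6/7}\epsilon^{-8/7}n^{4/7}\big\rfloor$$
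for a small constant $c\le1/C_0$. Since $n^{53}\le k\epsilon$,
$$\lambda\le(k\epsilon)^{-1/7}n^{11/7}\le n^{-6}.$$
Lemma 3.4 now gives
$$N\chi^2(P^{\rm N}\|P^{\rm Y})=O\Big(\frac{k^2\lambda^8}{mn^{12}}\Big)=O\Big(\frac{m^7\epsilon^8}{k^6n^4}\Big)=O(c^7).$$

The quantity $1+\chi^2$ is multiplicative over independent records. So for small $c$, the two laws of all $N$ records are within total variation distance $0.1$. The blocks appear in the same order on every axis, so the records determine the pattern of the whole sample, up to a random permutation. With probability at least $0.98$, that sample has at least $m/4$ points. Hence any rule reading the pattern of at most $m/4$ samples has acceptance probabilities within $0.2$ of each other on the two instances.

Finally, round all coordinates down to a fine grid containing the integers. This preserves $p=q$ in the YES instance. It also preserves the discrepancies in (6), since those boxes have integer endpoints. There are finitely many possible pairs, and each has continuous marginals. For a sufficiently fine grid, rounding therefore creates a tie with probability at most $0.01$, and otherwise leaves the pattern unchanged.

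By Lemma 3.1, a tester using at most $m/4$ labelled samples would give a pattern rule whose acceptance probabilities on the two instances differ by more than $0.8$. This is a contradiction. So $\Omega(m)$ samples are necessary, which proves both parts. ∎

## 4 Conclusions and Open Problems

Up to logarithmic factors, the sample complexity of $\mathcal A_k$ closeness testing is now known in the plane for all parameters, and in every fixed dimension for small $\epsilon$. Two questions remain for larger $\epsilon$.

**Question 4.1.** Does the planar bound hold in dimensions $3$, $4$ and $5$?

**Question 4.2.** Do $\tilde O((k/\epsilon^2)^{6/7}+\sqrt k/\epsilon^2)$ samples suffice in every fixed dimension?

A positive answer to Question 4.2 would prove the conjecture of [DKL24], and Theorem 1.3(b) shows that the exponent $12/7$ could not be lowered. Our proof of Theorem 1.2(b) would give this bound if Proposition 2.5 held with $r=2$.

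## References

[BDF26] M. Bun, R. Desai, R. Ferreira Pinto Jr. Testing distributions against bounded distinguishers. arXiv:2607.15645, 2026.

[BKR61] J. R. Blum, J. Kiefer, M. Rosenblatt. Distribution free tests of independence based on the sample distribution function. *Ann. Math. Statist.* 32, 1961.

[CDVV14] S.-O. Chan, I. Diakonikolas, G. Valiant, P. Valiant. Optimal algorithms for testing closeness of discrete distributions. SODA 2014.

[DK16] I. Diakonikolas, D. M. Kane. A new approach for testing properties of discrete distributions. FOCS 2016. arXiv:1601.05557.

[DKL24] I. Diakonikolas, D. M. Kane, S. Liu. Testing closeness of multivariate distributions via Ramsey theory. STOC 2024. arXiv:2311.13154.

[DKN15] I. Diakonikolas, D. M. Kane, V. Nikishkin. Optimal algorithms and lower bounds for testing closeness of structured distributions. FOCS 2015. arXiv:1508.05538.

[DKN17] I. Diakonikolas, D. M. Kane, V. Nikishkin. Near-optimal closeness testing of discrete histogram distributions. ICALP 2017. arXiv:1703.01913.

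[DKP19] I. Diakonikolas, D. M. Kane, J. Peebles. Testing identity of multidimensional histograms. COLT 2019. arXiv:1804.03636.

[Pan08] L. Paninski. A coincidence-based test for uniformity given very sparsely sampled discrete data. *IEEE Trans. Inform. Theory* 54, 2008.

[You36] L. C. Young. An inequality of the Hölder type, connected with Stieltjes integration. *Acta Math.* 67, 1936.
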